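\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Dom}{dom}
\DeclareMathOperator{\ent}{ent}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\noi}{\noindent}

\begin{document}

\begin{center}
{\Large\textbf{A lattice realization of the statistical mechanics of\\
algorithmic information theory}}
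\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noi\textbf{Abstract.}
We determine which functions of the temperature occur as the spontaneous
magnetization of a classical lattice system with finitely many spin values and
a translation-invariant, integer-valued interaction of finite range. In every
dimension $d\ge5$ they are exactly the nonnegative bounded upper-computable
functions which vanish at high temperature. In particular, Tadaki's free energy
$F(T)$ of algorithmic information theory is, on the whole interval $0<T\le1$,
the magnetization of one such system. At every computable temperature in this
interval, the compression rate of this magnetization equals the temperature.
We also characterize the possible Curie temperatures, which include Chaitin's
$\Omega$, and show that every positive left-computable real number is a
critical exponent.
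\end{quotation}

\begin{quotation}
\noi\textit{Key words\/}:
algorithmic information theory, Chaitin's $\Omega$, compression rate,
equilibrium state, lattice system, phase transition, spontaneous magnetization
\end{quotation}

\section{Introduction}

Algorithmic information theory measures the information in a finite binary
string $s$ by the length $H(s)$ of its shortest program for an optimal
computer $U$. Chaitin \cite{C75} proved that the halting probability $\Omega$
of $U$ is incompressible in this sense. Tadaki \cite{T02} embedded $\Omega$ in
the family
\begin{equation}\label{Z}
  Z(T)=\sum_{p\in\Dom U}2^{-\abs{p}/T},
\end{equation}
and Calude and Stay \cite{CS06} observed that \eqref{Z} looks like a partition
function at temperature $T$. In \cite{T08} Tadaki built a thermodynamics on
this observation. He showed that, for computable $T\in(0,1)$, the free energy
$F(T)=-T\log_2Z(T)$ and the other thermodynamic quantities have compression
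rate $T$. He also showed that these quantities diverge for $T>1$, and suggested
that this is a kind of phase transition. Baez and Stay \cite{BS12} extended the
formalism to further observables.

These works start from a substitution of programs for energy eigenstates. No
system with local interactions appears in them, and Tadaki \cite{T08} points
out the difficulty of joining his theory to rigorous statistical mechanics. It
is therefore natural to ask whether an ordinary system in thermal equilibrium
can display this thermodynamics. By an ordinary system we mean one with
finitely many spin values at each site of $\Z^d$, a translation-invariant
interaction of finite range with integer energies, and no forbidden
configurations. Such a system is specified by a finite table of integers. Its
free energy is a computable function, and so cannot be $F(T)$. This argument
does not apply to an order parameter, which is a one-sided derivative of the
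free energy.

In this paper we answer the question by finding all the functions which can
be an order parameter. Our main result, Theorem~\ref{main}, reads as follows.
\begin{quote}
\textit{Let $d\ge5$. A function of $T\in(0,\infty)$ is the spontaneous
magnetization of such a system on $\Z^d$ if and only if it is nonnegative,
bounded, upper-computable, and zero for all large $T$.}
\end{quote}
The equality is exact, and one system realizes it at all real temperatures at
once. Thus there is a magnet whose magnetization is $F(T)$ for $T\le1$ and $0$
for $T>1$. The divergence found in \cite{T08} becomes an actual disappearance
of order at $T=1$, and the temperature becomes the compression rate of a
physical quantity. The theorem also shows that the Curie temperatures are
exactly the positive real numbers which are left-computable relative to the
halting problem, and that finite range by itself puts no restriction on a
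computable critical exponent of the magnetization.

The model for our statement is the theorem of Hochman and Meyerovitch
\cite{HM10} that the entropies of multidimensional shifts of finite type are
the nonnegative right-computable real numbers. There the local rules are never
violated. The closest results for Hamiltonians likewise concern zero
temperature. Gu, Weedbrook, Perales, and Nielsen \cite{GWPN09} proved that the
magnetization of ground states is undecidable, and expected this to extend to
positive temperature. Gayral, Sablik, and Taati \cite{GST23} characterized the
zero-temperature limit sets of Gibbs measures for a class of finite-range
systems. Bausch, Cubitt, and Watson \cite{BCW21} constructed uncomputable phase
diagrams for quantum ground states. Purcell, Li, and Cubitt \cite{PLC24} placed
a quantum ground-state transition at $\Omega$, and asked which other
uncomputable numbers can be transition points. Corollary~\ref{curie} answers
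the classical, positive-temperature form of their question for $d\ge5$. At
positive temperature, Kucherenko and Quas \cite{KQ22} realized very general
free energies, but by interactions of infinite range. Mi\k{e}kisz and Taati
\cite{MT26} constructed non-periodic Gibbs states of a finite-range system on
$\Z^4$, and left the description of its other Gibbs states open.

To prescribe a magnetization we have to control all equilibrium states, and the
system has to know its own temperature with infinite precision. We store data
in the phases of independent Ising planes, so that all data have exactly the
same free energy. Further layers of spins read the planes without acting back
on them. The magnetization vanishes unless the data describe a correct
computation whose input is the true temperature. Stacks of Ising planes were
used by van Enter, Mi\k{e}kisz, and Zahradn\'{\i}k \cite{EMZ98}. The reading
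layers rest on the correspondence between probabilistic cellular automata and
Gibbs measures \cite{GKLM89}, and on the error correction of Toom \cite{To80}
and G\'acs and Reif \cite{GR88}.

Section~\ref{pre} fixes notation and states the known results which we use.
In Section~\ref{thermo} we construct a thermometer, namely a family of Ising
models each of which has two phases at one temperature at most. In
Section~\ref{tests} we construct the layers which test the data.
Section~\ref{char} contains the proof of the main theorem, and
Section~\ref{rate} applies it to algorithmic information theory.

\section{Preliminaries}
\label{pre}

We write $e_1,e_2,e_3$ for the unit vectors of $\Z^3$, and $x_+=\max\{x,0\}$.
For a two-sided sequence $y$, the shifted sequence $y^{(i)}$ is given by
$y^{(i)}_j=y_{i+j}$. We abbreviate ``recursively enumerable'' to ``r.e.''

A set is \textit{effectively open} if it is the union of an r.e.\ family of
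basic open sets (rational intervals, cylinders, or their products). Its
complement is then \textit{effectively closed}. By compactness, the projection
to $\cA^\Z$ of an effectively closed subset of $\cA^\Z\times[0,q]$, with $\cA$
finite and $q$ rational, is effectively closed, uniformly in the data. A
function $f\colon(0,\infty)\to\R$ is \textit{upper-computable} if
$\{(T,r)\mid f(T)<r\}$ is effectively open. The infimum of a uniformly
computable sequence of real functions has this property. A real number $x$ is
\textit{left-computable} if the set of rationals below $x$ is r.e., and
\textit{right-computable} if $-x$ is left-computable.

A \textit{tile set} is a finite set of unit squares with colored sides. A
\textit{tiling} places a tile at each point of $\Z^2$ so that adjacent colors
agree.

\begin{theorem}[Durand, Romashchenko, and Shen \cite{DRS10}; Aubrun and Sablik
\cite{AS13}]\label{simulation}
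Let $Y\subset\cA^\Z$ be shift-invariant and effectively closed. There is a tile
set, with tiles labelled by letters of $\cA$, such that in every tiling the
label is constant on each column, and the sequences of column labels of tilings
are exactly the elements of $Y$.\qed
\end{theorem}

\subsection{Algorithmic information theory}

We fix an optimal prefix-free computer $U$ and put
$H(s)=\min\{\abs{p}\mid U(p)=s\}$. For a real number $x$, let $x_n$ be the
string of the first $n$ binary digits of its fractional part. We call $x$
\textit{weakly Chaitin $T$-random} if $H(x_n)\ge Tn-O(1)$, and
\textit{$T$-compressible} if $H(x_n)\le Tn+o(n)$. If both hold, then the
\textit{compression rate} $\lim_nH(x_n)/n$ is $T$.

\begin{theorem}[Tadaki \cite{T02,T08}]\label{tadaki}\hfill
\begin{enumerate}
\item $0<Z(T)\le Z(1)=\Omega<1$ for $T\le1$, and $Z(T)=\infty$ for $T>1$.
\item If $T\in(0,1]$ is computable, then $Z(T)$ and $F(T)$ are weakly Chaitin
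  $T$-random and $T$-compressible.
\item If $T\in(0,1)$ and $Z(T)$ is computable, then $T$ is weakly Chaitin
  $T$-random and $T$-compressible.\qed
\end{enumerate}
\end{theorem}

\subsection{Lattice systems}

\begin{definition}[lattice system]
A lattice system in dimension $d$ consists of a finite set $\cA$ of spin
values, an energy per site $\Phi\colon\cA^{\Z^d}\to\Z$ which depends on
finitely many coordinates, and a magnetic moment $M\colon\cA\to\Z$. We require
that some involution of $\cA$, applied at all sites, preserve $\Phi$ and
reverse the sign of $M$.\qed
\end{definition}

The Hamiltonian is the sum of the translates of $\Phi$. As in \cite{T08}, the
Boltzmann constant is $1/\ln2$. For a translation-invariant probability measure
$\mu$ on $\cA^{\Z^d}$, let $\ent(\mu)$ be its entropy per site in bits, and let
$\mu(M)$ be the mean moment at the origin. The \textit{pressure} in the
external field $B$ is
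\[
  p(T,B)=\max_\mu\Bigl\{\ent(\mu)-\frac{\mu(\Phi)-B\mu(M)}{T}\Bigr\}.
\]
The maximizers for $B=0$ are the \textit{equilibrium states}. The following
facts are standard \cite{Ge11,Ru04}. The pressure is convex and even in $B$. It
differs by $O((1+\abs{B})/(Tn))$ from $n^{-d}\log_2$ of the partition function
of a cube of side $n$. The equilibrium states are the translation-invariant
Gibbs measures, and for large $T$ there is only one. The \textit{spontaneous
magnetization} $m(T)$ is the right derivative of $Tp(T,B)$ at $B=0$, and
\begin{equation}\label{m}
  m(T)=\inf_{B>0}\frac{T\,(p(T,B)-p(T,0))}{B}
  =\max\{\mu(M)\mid\mu\text{ is an equilibrium state at }T\}.
\end{equation}
We also use Pinsker's formula for $\Z^d$ \cite{Co72}. Let a
translation-invariant random configuration consist of two layers $\omega$ and
$X$, and let $\prec$ be the lexicographic order in some basis of $\Z^d$. Then
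$\ent(\omega,X)-\ent(\omega)$ is the conditional Shannon entropy of $X(0)$
given $\omega$ and $(X(x))_{x\prec0}$.

An \textit{Ising plane} with parameter $\lambda\in(0,1)$ is the Ising model on
$\Z^2$ in zero field in which each \textit{broken bond}, that is, each pair of
unequal neighbors, has weight $\lambda$. Each of its Gibbs measures is a
mixture of the plus phase and the minus phase \cite{Ai80,Hi81}. In these phases
the mean spin is $\pm\theta(\lambda)$, where \cite{Ya52,BGJS73}
\begin{equation}\label{yang}
  \theta(\lambda)=\Bigl(1-\Bigl(\frac{2\lambda}{1-\lambda^2}\Bigr)^4\Bigr)_+^{1/8}.
\end{equation}
In particular $\theta(\lambda)=0$ for $\lambda\ge1/2$, and
$\theta(\lambda)\ge1/2$ for $\lambda\le1/4$.

A \textit{contour} $\gamma$ is a finite nonempty connected set of dual edges in
which every vertex has even degree. Its length is $\abs{\gamma}$, and
$V_\gamma$ is the finite set of sites whose edge boundary is dual to $\gamma$.
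At most $r4^r$ contours of length $r$ have a given site in $V_\gamma$. The
contours of a configuration are the finite components of the set of edges dual
to its broken bonds. For small $\lambda$, the Peierls argument and the
low-temperature expansion give the following in either phase \cite{FV17}.
Almost surely, each spin opposite to the phase lies in $V_\gamma$ for a contour
$\gamma$ of the configuration. Distinct contours $\gamma_1,\dots,\gamma_j$ all
occur with probability at most
$\lambda^{\abs{\gamma_1}+\dots+\abs{\gamma_j}}$. The probabilities of local
events are uniformly computable functions of $\lambda$.

\section{Coexistence at a single temperature}
\label{thermo}

For $t\in[0,1]$ and $x\in\R$ put
$y^{t,x}_i=\lfloor(i+1)t+x\rfloor-\lfloor it+x\rfloor$. Let
$\cY\subset\{0,1\}^\Z$ be the closure of the set of these sequences. It
consists of the sequences in which any two factors of equal length have numbers
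of ones differing by at most one \cite[Chapter 2]{Lo02}. Hence $\cY$ is
shift-invariant and effectively closed.

\begin{lemma}\label{disc}
Let $G(y)$ depend on $n$ consecutive letters of $y$, with $\abs{G}\le1$. For
each $y\in\cY$ there is a number $\overline G(y)$ such that, for every finite
interval $I\subset\Z$,
\[
  \Bigl|\sum_{i\in I}G(y^{(i)})-\abs{I}\,\overline G(y)\Bigr|\le n(n+1).
\]
Moreover, $\overline G(y^{t,0})$ is continuous in $t$.
\end{lemma}

\begin{proof}
We may assume that the letters are $y_0,\dots,y_{n-1}$. The function
$x\mapsto G(y^{t,x})$ is a right-continuous step function of period one, which
can jump only where $x+jt\in\Z$ for some $0\le j\le n$. Writing $\{\cdot\}$ for
the fractional part, we therefore have
\[
  G(y^{t,x})=\overline G+\sum_{j=0}^nc_j\{x+jt\},\qquad
  \overline G=\int_0^1G(y^{t,x})\,dx,\qquad\sum_jc_j=0,\qquad\abs{c_j}\le2.
\]
The integral is continuous in $t$. A shift by $i$ replaces $x$ with $x+it$, and
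$\sum_{i\in I}\{x+(i+j)t\}$ differs from $\sum_{i\in I}\{x+it\}$ by at most
$j$. This gives the bound for $y^{t,x}$. It passes to limits of such sequences
along a subsequence on which $\overline G$ converges.
\end{proof}

For small $\lambda$ and $j\in\{0,1\}$ we put
\begin{equation}\label{fields}
\begin{gathered}
  u=\frac{1+\lambda}{2},\qquad v_0=1,\qquad v_1=\frac{1+3\lambda^2}{4},\qquad
  \varepsilon=\frac{1-\theta(\lambda)}{2},\\
  h_j=\frac12\ln\frac{u}{(1-\varepsilon)v_j+\varepsilon v_{1-j}},\qquad
  K=2\ln\frac1\lambda .
\end{gathered}
\end{equation}
These expressions will arise in Section~\ref{char}. By \eqref{yang}, the $h_j$
are analytic at $\lambda=0$, with $h_1(0)=-h_0(0)=\frac12\ln2$ and
$h_j'(0)=\frac12$. So for small $\lambda$,
\begin{equation}\label{hbounds}
  \tfrac14\le-h_0\le\tfrac12,\qquad\tfrac14\le h_1\le\tfrac12,\qquad
  h_0'\ge\tfrac14,\qquad h_1'\ge\tfrac14 .
\end{equation}
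For $y\in\cY$ and $\lambda>0$, the \textit{thermometer} is the Ising model on
$\Z^2$ with weight
\begin{equation}\label{weight}
  \exp\Bigl(-2K\,\beta(s)+\sum_zh(z)s_z\Bigr),\qquad h(z)=h_{y_{z_1}},
\end{equation}
where $\beta(s)$ is the number of broken bonds. Let $\langle\cdot\rangle_n^\pm$
denote the mean in $\Lambda_n=[-n,n]^2$ with boundary condition $\pm1$, and put
\[
  \delta_n(y,\lambda)=\tfrac12\bigl(\langle s_0\rangle_n^+-\langle s_0\rangle_n^-\bigr),
  \qquad\delta(y,\lambda)=\lim_{n\to\infty}\delta_n(y,\lambda).
\]
By the FKG inequality, $\delta_n$ is nonincreasing in $n$.

\begin{theorem}\label{coex}
There are a rational $\lambda_*>0$ and a computable function
$\Delta\colon\cY\times[0,\lambda_*]\to\R$, invariant under shifts of $y$, with
the following properties.
\begin{enumerate}
\item For every $\lambda\in(0,\lambda_*]$ there is $y\in\cY$ with
  $\Delta(y,\lambda)=0$.
\item For every $y\in\cY$ there is at most one $\lambda\in[0,\lambda_*]$ with
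  $\Delta(y,\lambda)=0$.
\item If $\lambda>0$ and $\Delta(y,\lambda)=0$, then $\delta\ge1/2$ and
  $\delta\le\delta_n\le\delta+2^{-n}$ for all $n$.
\item If $\lambda>0$ and $\nu$ is a shift-invariant probability measure on
  $\cY$, then $\delta(y,\lambda)=0$ for $\nu$-almost every $y$ with
  $\Delta(y,\lambda)\ne0$.
\end{enumerate}
\end{theorem}

The proof uses Zahradn\'{\i}k's truncated form of Pirogov--Sinai theory
\cite{Za84}, which was applied to quasiperiodic interactions in \cite{KPZ88}.
We need all slopes $t$, with uniform constants, so we give the argument.

\begin{proof}
Throughout, $\lambda_*$ is a sufficiently small absolute constant. We add a
uniform field $b\in[-1,1]$ to $h(z)$, and write $h(V)=\sum_{z\in V}h(z)$.

We first set up the contour representation. The \textit{hull} of a contour is
the set of sites which touch one of its vertices or lie in one of its bounded
faces. For finite $V$, let $\Xi^\pm(V)$ be the sum of the weights
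\eqref{weight}, with the field term restricted to $V$, over the configurations
which equal $\pm1$ outside $V$ and whose contours have hulls in $V$. For
$V=\Lambda_{n+1}$ this ensemble is $\langle\cdot\rangle_n^\pm$. Call two
contours \textit{compatible} if they have no common vertex, and say that
$\gamma'$ is \textit{inside} $\gamma$ if its hull lies in $V_\gamma$. In a
compatible family, the \textit{outer} contours are those inside no other. They
have disjoint sets $V_\gamma$, and the contours inside each of them can be
chosen independently. Summing over the latter, we obtain by induction on
$\abs{V}$
\begin{equation}\label{polymer}
  \Xi^\pm(V)=e^{\pm h(V)}\sum\prod_\gamma w^\pm(\gamma),\qquad
  w^\pm(\gamma)=e^{-2K\abs{\gamma}}\,\frac{\Xi^\mp(V_\gamma)}{\Xi^\pm(V_\gamma)},
\end{equation}
where the sum is over compatible families with hulls in $V$. Each family of
outer contours has the same total weight on the two sides. Hence $\gamma$ is an
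outer contour with probability at most $w^\pm(\gamma)$.

Define $\widehat\Xi^\pm(V)$ by \eqref{polymer} with $w^\pm(\gamma)$ replaced by
$\min\{w^\pm(\gamma),e^{-K\abs{\gamma}}\}$. Since $e^{-K}=\lambda^2$, the
cluster expansion \cite{KP86}, \cite[Chapter 5]{FV17} converges and gives
\[
  \ln\widehat\Xi^\pm(V)=\pm h(V)+\sum_{\overline\Gamma\subset V}\Psi^\pm(\Gamma),
  \qquad
  \sum_{\overline\Gamma\ni z,\ \abs{\Gamma}=r}\abs{\Psi^\pm(\Gamma)}\le\lambda^r .
\]
Here $\Gamma$ runs over clusters of contours, $\overline\Gamma$ is the union of
their hulls, and $\abs{\Gamma}\ge4$ is their total length. The term
$\Psi^\pm(\Gamma)$ is a combinatorial coefficient times the product of the
truncated weights. The function
\[
  \varphi_r^\pm(z)=\sum_{\overline\Gamma\ni z,\ \abs{\Gamma}=r}
  \Psi^\pm(\Gamma)/\abs{\overline\Gamma}
\]
depends on $2r+1$ letters of $y$ around $z_1$, and is at most $\lambda^r$ in
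absolute value. Using the means of Lemma~\ref{disc}, we put
$P^\pm=\pm(\overline h+b)+\sum_r\overline{\varphi_r^\pm}$, where $\overline h$
is the mean of $h_{y_0}$.

A finite set $V$ with edge boundary $\partial V$ is a union of at most
$\abs{\partial V}/2$ disjoint horizontal intervals, and Lemma~\ref{disc}
applies to each of them. If $\overline\Gamma$ meets both $V$ and its
complement, then it contains the inner endpoint of an edge of $\partial V$.
Therefore
\begin{equation}\label{surface}
  \bigl|\ln\widehat\Xi^\pm(V)-P^\pm\abs{V}\bigr|
  \le\frac{\abs{\partial V}}2\Bigl(1+\sum_{r\ge4}(2r+1)(2r+2)\lambda^r\Bigr)
  +\abs{\partial V}\sum_{r\ge4}\lambda^r\le2\abs{\partial V}.
\end{equation}
We define $\Delta(y,\lambda)$ as $P^+-P^-$ at $b=0$, and put
$\Delta(y,0)=2\overline h$. All approximations above have explicit error
bounds, and
\begin{equation}\label{approx}
  \bigl|P^+-P^--2(\overline h+b)\bigr|\le2\lambda^2 .
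\end{equation}
So $\Delta$ is computable, also at $\lambda=0$.

Suppose that $P^+=P^-$. We claim that no weight is truncated. If this holds for
the contours inside $\gamma$, then \eqref{surface} gives
$w^\pm(\gamma)\le e^{(4-2K)\abs{\gamma}}\le e^{-K\abs{\gamma}}$, so the claim
follows by induction on $\abs{V_\gamma}$. A connected set of spins opposite to
the boundary condition lies in $V_\gamma$ for a single outer contour $\gamma$.
Let $\cE_n$ be the event that a path of minus spins joins the origin to the
complement of $\Lambda_n$. In every box with plus boundary condition, and hence
in the limiting plus state, the Peierls sum now gives
\begin{equation}\label{peierls}
  \Pr(s_z=-1)\le\lambda^2/2,\qquad\Pr(\cE_n)\le2^{-n-1}.
\end{equation}
The same holds with the signs reversed.

We need one more inequality. For every Gibbs measure $\mu$ of the thermometer,
\begin{equation}\label{explore}
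  \mu(s_0)\ge\langle s_0\rangle_n^+-2\mu(\cE_n).
\end{equation}
To see this, reveal the spins outside $\Lambda_n$, and explore the minus
clusters which meet that region, together with their neighbors. The unexplored
region is bounded by plus spins. So, outside $\cE_n$, the conditional mean of
$s_0$ is at least $\langle s_0\rangle_n^+$ by the FKG inequality.

(i) By Lemma~\ref{disc}, $\Delta(y^{t,0},\lambda)$ is continuous in $t$. By
\eqref{hbounds} and \eqref{approx}, it is negative at $t=0$ and positive at
$t=1$.

(ii) Assume that $\lambda'<\lambda$ are two zeros, and mark the quantities
belonging to $\lambda'$ with a prime. From \eqref{hbounds} and \eqref{approx}
we get $(\lambda-\lambda')/4\le2\lambda^2$. Thus $\lambda'\ge\lambda/2>0$ and
$K'-K\le4(\lambda-\lambda')/\lambda$. In $V=\Lambda_{n+1}$, the logarithm of
the ratio of the two weights is
\[
  W=2(K'-K)\beta(s)+\sum_{z\in V}(h(z)-h'(z))s_z .
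\]
Here $h'(z)$ is the field at $\lambda'$, so that
$h(z)-h'(z)\ge(\lambda-\lambda')/4$. Jensen's inequality, applied twice, and
\eqref{surface} give
\[
  \langle W\rangle_n'^{+}-\langle W\rangle_n^-
  \le\ln\frac{\Xi^+(V)}{\Xi'^+(V)}+\ln\frac{\Xi'^-(V)}{\Xi^-(V)}
  \le8\abs{\partial V}.
\]
By \eqref{peierls}, the first mean is at least $(\lambda-\lambda')\abs{V}/8$.
Each broken bond touches a plus spin, so
$\langle\beta\rangle_n^-\le2\lambda^2\abs{V}$, and the second mean is at most
$16\lambda(\lambda-\lambda')\abs{V}$. Letting $n\to\infty$ we get
$1/8\le16\lambda$, which is false for small $\lambda$.

(iii) This follows from \eqref{peierls}, \eqref{explore}, and their
counterparts with reversed signs.

(iv) Let $\mu_b^\pm$ be the plus and minus states with the added field $b$. The
function $b\mapsto\ln(\Xi^+(\Lambda_{n+1})/\Xi^-(\Lambda_{n+1}))$ is $O(Kn)$ on
$[-1,1]$. By the FKG inequality, its derivative is at least
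$\sum_{z\in\Lambda_n}(\mu_b^+(s_z)-\mu_b^-(s_z))$. We integrate over $b$ and
$\nu$, divide by $\abs{\Lambda_n}$, and let $n\to\infty$. It follows that, for
$\nu$-almost every $y$, the ordered measures $\mu_b^-\le\mu_b^+$ have the same
one-site means, and hence coincide, for almost every $b$.

Take such a $y$ with $\Delta(y,\lambda)\neq0$. By continuity and
\eqref{approx}, $P^+=P^-$ at some $b_*\ne0$. Suppose that $b_*<0$, the other
case being symmetric. Choose $b\in(b_*,0)$ with $\mu_b^+=\mu_b^-$. In the
stochastic order,
\[
  \mu_0^-\ge\mu_b^-=\mu_b^+\ge\mu_{b_*}^+ .
\]
The event $\cE_n$ is decreasing, so $\mu_0^-(\cE_n)\to0$ by \eqref{peierls}.
Then \eqref{explore} gives $\mu_0^-(s_0)\ge\mu_0^+(s_0)$, that is, $\delta=0$.
\end{proof}

\section{Testing the phases of Ising planes}
\label{tests}

From now on a \textit{site} is a pair $x=(z,w)\in\Z^3\times\Z^2$. Let $Q$ be a
finite nonempty set. For each $(z,q)\in\Z^3\times Q$ we take an Ising plane
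$\sigma(z,q;\cdot)$ with parameter $\lambda$, whose spins we write as bits. A
\textit{phase field} is a map $\xi\colon\Z^3\times Q\to\{0,1\}$. Under
$\Pr_\xi$, with mean $\Ex_\xi$, the planes are independent and the plane
$(z,q)$ is in the phase $\xi(z,q)$.

A \textit{test} consists of a set $\cN$ and an \textit{alarm}. The set $\cN$ is
one of
\[
  \{e_1,e_2,e_3\},\qquad\{-e_1,-e_2,-e_3\},\qquad\{-e_3\}.
\]
The \textit{time} of a site $(z,w)$ is, respectively, $-(z_1+z_2+z_3)$,
$z_1+z_2+z_3$, or $z_3$. Thus adding an element of $\cN$ to $z$ lowers the time
by one. Let $\cC$ be the set of finite sums of elements of $\cN$, including
$0$. The alarm at $(z,w)$ is a fixed Boolean function of the bits
$\sigma(z+z',q;w)$, where $q\in Q$ and $z'\in\{0,\pm e_1,\pm e_2,\pm e_3\}$. We
call $z$ \textit{violated} if the alarm at $z$ sounds when each of these bits
is replaced by the phase of its plane.

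The test drives a process $X$ with values $\pm1$. The \textit{predecessors} of
$(z,w)$ are the sites $(z+z',w+(i,j))$ with $z'\in\cN$ and $i,j\in\{0,1\}$.
Those with a given $j$ form a \textit{block}. Put $\widehat X(x)=+1$ if the
alarm at $x$ is silent and $X=+1$ on at least one whole block of predecessors
of $x$. Otherwise put $\widehat X(x)=-1$. Independently at each site,
\begin{equation}\label{rule}
  X(x)=\widehat X(x)\quad\text{with probability }\frac1{1+\lambda}.
\end{equation}
Equivalently, each site is \textit{faulty} with probability
$2\lambda/(1+\lambda)$ and then receives a fair random sign, while the other
sites obey the rule. We use the same faults and signs for all initial
conditions, so that the evolution is monotone.

Let $X^{\pm,n}$ be the process which is set to $\pm1$ at all times $\le-n$. Its
monotone limits $X^{\pm,\infty}$ obey the same evolution at all times. The
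\textit{gap} is
\begin{equation}\label{gap}
  g_n(\sigma)=\tfrac12\,\Ex\bigl[X^{+,n}(0)-X^{-,n}(0)\bigm|\sigma\bigr],
  \qquad g(\sigma)=\lim_{n\to\infty}g_n(\sigma).
\end{equation}
Note that $g_0=1$ and that $g_n$ is nonincreasing in $n$.

\begin{theorem}\label{test}
There is a rational $c>0$ such that the following hold for every test, every
phase field $\xi$, and every $\lambda\le c\abs{Q}^{-2}$.
\begin{enumerate}
\item If no point of $\cC$ is violated, then
  $\Ex_\xi g_n-\Ex_\xi g\le2^{-n-1}$ for all $n\ge0$. In particular
  $\Ex_\xi g\ge1/2$.
\item If $z+\cC$ contains a violated point for every $z\in\cC$, then
  $\Ex_\xi g=0$.\qed
\end{enumerate}
\end{theorem}

The misreadings within one plane are not independent, so Toom's theorem
\cite{To80} does not apply as it stands. We adapt the form of his argument
which uses cycles (see \cite{SST22}).

Call a site \textit{defective} if it is faulty, or if one of the bits read by
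its alarm differs from the phase of its plane. For $\kappa\in\{1,2\}$, an
\textit{explanation} is a finite binary tree, with nodes labelled by sites,
such that
\begin{itemize}
\item the root is the origin, and all leaves are defective;
\item the two children $x',x''$ of an inner node $x$ are predecessors of $x$,
  with $w_\kappa(x')=w_\kappa(x)+1$ and $w_\kappa(x'')=w_\kappa(x)$.
\end{itemize}

\begin{lemma}\label{explanation}
If $c$ is small enough, then an explanation of height at least $n$ exists with
probability at most $2^{-n-2}$.
\end{lemma}

\begin{proof}
Assign a \textit{cause} to each defective site $(z,w)$. This is either the
fault at that site, which has \textit{size} one, or a contour $\gamma$ with
$w\in V_\gamma$ in one of the planes read there, which has size
$\abs{\gamma}$. Two sites with a common cause of size $r$ differ by at most $r$
in time and in every coordinate. Distinct causes of total size $L$ all occur
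with probability at most $(2\lambda)^L$.

We tour an explanation recursively. At an inner node $x$ we step \textit{down}
to $x'$, tour its subtree, step \textit{across} to $x''$, tour its subtree, and
step \textit{up} to $x$. These three kinds of step change the pair (time,
$w_\kappa$) by $(-1,1)$, $(0,-1)$, and $(1,0)$. Between consecutive leaves
there is exactly one step across. There is none before the first leaf or after
the last.

Mark a leaf of maximal depth, and shorten the tour as follows. On arriving at a
leaf, jump to the last leaf with the same cause which is not later than the
marked leaf, and resume the tour there. The jump may have length zero. After
landing on the marked leaf, start again from it and do the same with the
remaining leaves. The result is a closed walk through the origin and the marked
leaf, in which each cause is used for at most two jumps.

Let $L\ge1$ be the sum of the sizes of the causes over all jumps. There are at
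most $L$ jumps, and fewer steps across than jumps. Since $w_\kappa$ returns to
its initial value, there are at most $2L$ steps down. Since the time returns to
its initial value, there are at most $3L$ steps up. The walk reaches a time
$\le-n$, so $n\le3L$.

Each step has boundedly many possibilities. For a jump with a cause of size
$r$, there are at most $\abs{Q}C_1^r$ choices of the cause and the endpoint.
Hence there are at most $(C_2\abs{Q})^L$ walks with causes for a given $L$,
where $C_1$ and $C_2$ are absolute constants. The distinct causes of such a
walk have total size at least $L/2$. So the probability in question is at most
\[
  \sum_{L\ge\max\{1,n/3\}}\bigl(C_2\abs{Q}\sqrt{2\lambda}\,\bigr)^L .
\]
This is at most $2^{-n-2}$ as soon as $C_2\sqrt{2c}\le2^{-6}$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{test}]
Consider two of the processes, $X\ge\widetilde X$, and a site $x$ at which both
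are updated and $X(x)\ne\widetilde X(x)$. Then $x$ is not faulty and its alarm
is silent. Moreover, $X=+1$ on some block, while $\widetilde X=-1$ somewhere in
each block. So the processes differ at some predecessor of $x$, and $x$ has
both of the following.
\begin{itemize}
\item[(a)] Two predecessors at which $\widetilde X=-1$, suitable as children
  for $\kappa=2$, at one of which the processes differ.
\item[(b)] Two predecessors at which $X=+1$, suitable as children for
  $\kappa=1$, at one of which the processes differ.
\end{itemize}
If the processes differ at the origin and both are updated at the times $>-n$,
then repeated use of (a), or of (b), gives a tree of height $n$. We complete it
to an explanation by expanding its non-defective leaves.

(i) Let $n'>n$, and suppose that $X^{+,n}$ and $X^{+,n'}$ differ at the origin.
We use (a). At a non-defective site with $z\in\cC$ the alarm is silent. If
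$X^{+,n'}=-1$ at such a site, then $X^{+,n'}=-1$ somewhere in each block, and
the site can be expanded. The expansion ends because $X^{+,n'}=+1$ at time
$-n'$.

Suppose next that $X^{-,n'}$ and $X^{-,n}$ differ at the origin. We use (b). A
non-defective site with $X^{-,n'}=+1$ has a whole block of predecessors with
this value, and can be expanded. Again the expansion ends.

The sum of the probabilities of these two events is
$\Ex_\xi g_n-\Ex_\xi g_{n'}$. By Lemma~\ref{explanation} it is at most
$2^{-n-1}$.

(ii) Suppose that $X^{+,\infty}$ and $X^{-,\infty}$ differ at the origin. We use
(b), with arbitrary $n$. If $(z,w)$ is non-defective and
$X^{+,\infty}(z,w)=+1$, then $z$ is not violated, and $X^{+,\infty}=+1$ on a
whole block. We may therefore take both children above $z+z'$ for any
$z'\in\cN$ we like. We choose $z'$ so as to decrease the least number of
$\cN$-steps needed to reach a violated point. Then the expansion ends. Thus
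$\Ex_\xi g\le2^{-n-2}$ for every $n$.
\end{proof}

\section{Characterization of the spontaneous magnetization}
\label{char}

We can now prove the main theorem.

\begin{theorem}[characterization of the spontaneous magnetization]\label{main}
Let $d\ge5$. For a function $f\colon(0,\infty)\to\R$, the following are
equivalent.
\begin{enumerate}
\item There is a lattice system in dimension $d$ with $m(T)=f(T)$ for all
  $T>0$.
\item The function $f$ is nonnegative, bounded, and upper-computable, and
  $f(T)=0$ for all sufficiently large $T$.\qed
\end{enumerate}
\end{theorem}

The implication from (i) to (ii) holds in every dimension. The finite-volume
estimate shows that $p(T,B)$ is computable, so $m$ is upper-computable by
\eqref{m}, with $B$ restricted to the rationals. The symmetry gives
$0\le m\le\max\abs{M}$, and uniqueness of the equilibrium state gives $m(T)=0$
for large $T$.

For the converse it suffices to take $d=5$, since stacking independent copies
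of a system does not change its pressure. Let $f$ satisfy (ii). We fix positive
integers $N_0$ and $M_0$ such that
\begin{equation}\label{constants}
  f(T)=0\ \text{ for }T\ge N_0/2,\qquad M_0\ge32\sup f,
\end{equation}
and we put $\theta_0(T)=\theta(2^{-N_0/T})$.

\subsection{The system attached to a tile set}

Let $R$ be a nonempty tile set whose tiles $r$ carry two bits $y(r)$ and
$a(r)$. Let $N$ be a positive integer, and put $\lambda=2^{-N/T}$ and
$Q=R\cup\{\mathsf y,\mathsf a\}$. The spin at a site of $\Z^3\times\Z^2$ has
the following components, and the energy is the sum of their energies.

\medskip\noi\textbf{The planes.}
There are bits $\sigma(z,q;w)$ for $q\in Q$, with energy $N$ for each broken
bond in the $w$-directions. There is also a sign $\tau(z,w)$, with energy $N_0$
for each broken bond in the $w$-directions.

\medskip\noi\textbf{The tests.}
We use three tests, whose alarms we write in terms of a phase field $\xi$.

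Test 1 has $\cN=\{e_1,e_2,e_3\}$. Its alarm at $z$ sounds if one of the
following equations fails modulo $2$, where $q\in Q$ and $o$ is any color:
\begin{gather*}
  \xi(z+e_3,q)=\xi(z,q),\qquad
  \xi(z,\mathsf y)=\sum_{y(r)=1}\xi(z,r),\qquad
  \xi(z,\mathsf a)=\sum_{a(r)=1}\xi(z,r),\\
  \sum_{\mathrm{east}(r)=o}\xi(z,r)=\sum_{\mathrm{west}(r)=o}\xi(z+e_1,r),\qquad
  \sum_{\mathrm{north}(r)=o}\xi(z,r)=\sum_{\mathrm{south}(r)=o}\xi(z+e_2,r).
\end{gather*}

Test 2 has $\cN=\{-e_1,-e_2,-e_3\}$. Its alarm at $z$ sounds unless exactly one
of the bits $\xi(z-e_3,r)$, $r\in R$, is $1$.

Test 3 has $\cN=\{-e_3\}$. Its alarm at $z$ sounds if $\xi(z-e_3,\mathsf a)=0$.

For Test $i$ the system has two layers of signs, $X_i$ and $X_i'$. In each of
them a site $x$ has energy $N$ if it disagrees with the value $\widehat X(x)$
computed from that layer, and energy $0$ otherwise. The normalized Boltzmann
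weights at one site are the probabilities \eqref{rule}.

\medskip\noi\textbf{The thermometer.}
There are two more layers, each with spins
$(X,i,\ell)\in\{\pm1\}\times\{0,\dots,3\}\times\{0,\dots,18\}$. Their signs are
called $X_4$ and $X_4'$, and their time is $z_3$. At the site $(z,w)$ of either
layer, put $s=X(z-2e_3,w)$ and $j=\sigma(z-e_3,\mathsf y;w)$. Let $A$ be the
number of the four sites $(z-e_3\pm e_1,w)$, $(z-e_3\pm e_2,w)$ at which $X=s$.
Put
\[
  J=1+4A+
  \begin{cases}
    1&\text{if }s=-1\text{ and }i\le1,\\
    2&\text{if }s=+1,\ j=1,\text{ and }i\ne0,\\
    0&\text{otherwise},
  \end{cases}
\]
so that $1\le J\le19$. If $X(z,w)=-s$, the energy is $N(J+\ell)$. If
$X(z,w)=s$, it is $N$ times the $(\ell+1)$st smallest element of
$\{0,\dots,37\}\setminus\{J,\dots,J+18\}$. The Boltzmann weights at one site
always add up to $4(1+\lambda+\dots+\lambda^{37})$. After normalization, and in
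the notation of \eqref{fields},
\begin{equation}\label{flip}
  \Pr(X(z,w)=-s)=\frac{\lambda^{1+4A}}{1+\lambda^{19}}\cdot
  \begin{cases}u&\text{if }s=-1,\\ v_j&\text{if }s=+1.\end{cases}
\end{equation}
For $\lambda\le1/2$ this probability is at most $1/2$. It follows that the
probability of $X(z,w)=+1$ increases with all the earlier signs.

\medskip\noi\textbf{The moment.}
We put
\[
  M=M_0\,\tau\prod_{i=1}^4\frac{X_i-X_i'}{2}.
\]
Reversing $\tau$ preserves the energy and reverses $M$, so this is a lattice
system.

\medskip
We call the eight layers other than $\sigma$ and $\tau$ \textit{driven}. In
each of them, the energy at a site depends only on the spin there, on $\sigma$,
and on earlier signs of the same layer. The sum of the weights over the spin at
that site is a constant. The normalized weights form the \textit{kernel} of the
layer. For $\lambda\le1/2$ all kernels are monotone, and \eqref{gap} defines
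gaps $g_{i,n}$ and $g_i$ for $i=1,\dots,4$.

\subsection{Its magnetization}

\begin{lemma}\label{formula}
For every $T$ we have $m(T)\le M_0\theta_0(T)$. If $\lambda\le1/4$, then
\begin{equation}\label{product}
  m(T)=M_0\,\theta_0(T)\,\sup_\nu\int\prod_{i=1}^4\Ex_\xi g_i\;d\nu(\xi),
\end{equation}
where $\nu$ runs over the translation-invariant laws of phase fields.
\end{lemma}

\begin{proof}
We first describe the equilibrium states. Take a driven layer, and order the
sites lexicographically with its time as the leading coordinate. Let $\mu$ be
translation-invariant. By Pinsker's formula and Gibbs' inequality, removing the
layer lowers $\ent(\mu)-\mu(\Phi)/T$ by at most $\log_2$ of the normalizing
constant of its kernel. Equality holds exactly under the following condition.
\begin{itemize}
\item[$(*)$] Given all other layers and the preceding sites of this layer, the
  spin at a site is distributed according to the kernel.
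\end{itemize}
We remove the eight layers one by one, in any order. Every
translation-invariant law of $(\sigma,\tau)$ has a translation-invariant
extension satisfying $(*)$ for all of them: run the layers independently from a
constant initial condition at time $-n$, average over shifts in time, and take
a limit point. Hence $\mu$ is an equilibrium state if and only if $(*)$ holds
for every driven layer and the law of $(\sigma,\tau)$ is an equilibrium state
of the uncoupled planes.

Let $\mu$ be an equilibrium state. It is a Gibbs measure, and $\tau$ interacts
with nothing else. So the conditional mean of $\tau(0)$ given all other layers
is at most $\theta_0(T)$ in absolute value. This proves the first assertion.

Now let $\lambda\le1/4$. Given all the other planes, each plane of $\sigma$ is
a mixture of its two phases, and its phase is determined by its spatial
average. Hence $\sigma$ has the law $\int\Pr_\xi\,d\nu(\xi)$, where $\nu$ is
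the law of the phase field.

For a driven layer $X$, condition on all other layers and on $X$ at the times
$\le-n$. By $(*)$, the finitely many ancestors of the origin at later times are
then generated by the kernel. So the conditional mean $U_X$ of $X(0)$ depends
only on $\sigma$ and on $X$ at the times $\le-n$. It lies between the means
obtained from the two constant initial conditions. Since $M$ is multilinear, we
can replace the eight signs by these conditional means one after another, and
then condition $\tau(0)$ on the other layers. We obtain
\[
  \mu(M)=M_0\,\Ex\Bigl[\tau(0)\prod_{i=1}^4\frac{U_{X_i}-U_{X_i'}}2\Bigr]
  \le M_0\theta_0(T)\int\Ex_\xi\prod_{i=1}^4g_{i,n}\;d\nu(\xi).
\]
The gap of Test 1 depends only on planes with $z_3\ge0$. The other three gaps
depend only on planes with $z_3<0$, with $q\in R$, $q=\mathsf a$, and
$q=\mathsf y$ respectively. Hence the four gaps are independent under
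$\Pr_\xi$. Letting $n\to\infty$ proves one inequality in \eqref{product}.

Conversely, let $\nu$ be given. Take $\sigma$ with the law
$\int\Pr_\xi\,d\nu(\xi)$, and take $\tau$ independent of it, with all planes in
the plus phase. Generate each driven layer monotonically from its own
independent random numbers. For $X_i$ take the limit of the processes started
from $+1$, and for $X_i'$ the limit of those started from $-1$. This state is
translation-invariant and satisfies $(*)$, so it is an equilibrium state. Its
mean moment is $M_0\theta_0(T)\int\prod_i\Ex_\xi g_i\,d\nu$.
\end{proof}

Call $\xi$ \textit{valid} if Tests 1 and 2 have no violated point. A valid
$\xi$ is the same thing as a tiling by $R$ in the coordinates $(z_1,z_2)$,
repeated along $z_3$, with its labels recorded in the bits $\mathsf y$ and
$\mathsf a$.

We define three functions of $R$, $n$, and $\lambda$. Let
$\alpha_{1,n}=\Ex_\xi g_{1,n}$ for a field $\xi$ with no violated point of
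Test 1, and define $\alpha_{2,n}$ and $\alpha_{3,n}$ in the same way from Tests
2 and 3. It is essential that these numbers do not depend on $\xi$.
\begin{itemize}
\item For Test 1, $\sigma$ is the sum modulo $2$ of $\xi$ and a noise whose law
  does not depend on $\xi$. The equations are linear and $\xi$ satisfies them,
  so the alarms depend on the noise alone.
\item For Test 2, the alarm is invariant under permutations of $R$, made
  separately at each $z$. These permutations act transitively on the fields in
  question.
\item For Test 3, all the planes which are read are in the phase $1$.
\end{itemize}
Put $\alpha_i=\lim_n\alpha_{i,n}$ and
\[
  \rho(y,\lambda)=M_0\,\theta_0(T)\,\alpha_1\alpha_2\alpha_3\,\delta(y,\lambda).
\]

\begin{lemma}\label{evaluate}
Suppose that $\lambda\le\min\{\lambda_*,c\abs{Q}^{-2}\}$, and that in every
tiling by $R$ the labels $(y,a)$ are constant on columns, with $y\in\cY$. Then
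\[
  m(T)=\sup_\nu\int_{\{\xi\text{ valid}\}}a_0\,\rho(y,\lambda)\,d\nu(\xi),
\]
where $\nu$ runs over the translation-invariant laws of phase fields and
$(y,a)$ are the column labels of $\xi$.
\end{lemma}

\begin{proof}
We evaluate the integrand in \eqref{product}. Apply the Poincar\'e recurrence
theorem to the shift by $(1,1,1)$. For $\nu$-almost every invalid $\xi$, the
violated points of Test 1 or of Test 2 then meet every translate of the cone
$\cC$ of that test. By Theorem~\ref{test} (ii), the integrand vanishes.

Let $\xi$ be valid. The first two factors are $\alpha_1$ and $\alpha_2$. The
third is $\alpha_3$ if $a_0=1$, and is $0$ if $a_0=0$, again by
Theorem~\ref{test} (ii). It remains to show that
$\Ex_\xi g_4=\delta(y,\lambda)$.

The ancestors of the origin in the layer $X_4$ have $w=0$ and $z_1+z_2+z_3$
even. They form a process on $\Z^2$ which updates the two sublattices
alternately. Each update reads a different plane. So the bits which are read
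are independent, and each differs from $y_{z_1}$ with probability
$\varepsilon$. Averaging over them gives a Markov chain whose flip
probabilities are \eqref{flip}, with $v_j$ replaced by
$(1-\varepsilon)v_{y_{z_1}}+\varepsilon v_{1-y_{z_1}}$. At a site with $A_+$
plus neighbors, the ratio of the upward to the downward flip probability is
\[
  \lambda^{4(4-2A_+)}e^{2h(z)}=e^{-2K(4-2A_+)+2h(z)} .
\]
This is detailed balance for the weight \eqref{weight}. The chain is monotone.
Started from $+1$, it dominates the stationary chain started from the plus
state. It is also dominated by the chain in $\Lambda_n$ with frozen plus
boundary, which converges to $\langle\cdot\rangle_n^+$. Hence its mean at the
origin converges to that of the plus state. The same holds with the signs
reversed, and so $\Ex_\xi g_4=\delta(y,\lambda)$.
\end{proof}

\subsection{The choice of the tile set}

The tile set has to compensate for the factors $\alpha_i$, which depend on the
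tile set itself. We resolve this circularity by treating all tile sets at once.

\begin{proof}[The proof of Theorem~\ref{main}, from (ii) to (i)]
Let $R_1,R_2,\dots$ be a recursive enumeration of the tile sets labelled by
three bits $(\zeta,y,a)$, in which each of them appears infinitely often. Let
$R_k'$ consist of the pairs $(r,j)\in R_k\times\Z/k\Z$ such that $\zeta(r)=1$
if and only if $j=0$. The pair has the colors and labels of $r$, with $j$
appended to the west color and $j+1$ to the east color. Thus the tilings by
$R_k'$ correspond to the tilings by $R_k$ in which $\zeta$ is, on every row, a
shift of the periodic sequence with period $10^{k-1}$.

The \textit{$k$th system} is the one attached to $R_k'$ and $N=kN_0$. In it the
temperatures $T\le N_0$ correspond to $0<\lambda\le2^{-k}$. Call $k$
\textit{admissible} if $R_k'$ is nonempty and
\[
  2^{-k}\le\min\{\lambda_*,\,c(\abs{R_k'}+2)^{-2}\}.
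\]
This condition is decidable. For admissible $k$ and $0<\lambda\le2^{-k}$, we
put
\[
  \rho_{k,n}(y,\lambda)=M_0\,\theta_0(T)\,(\delta_n(y,\lambda)-2^{-n})_+
  \prod_{i=1}^3(\alpha_{i,n}-2^{-n})_+ ,
\]
where $T$ and $\alpha_{i,n}$ refer to the $k$th system. Each $\alpha_{i,n}$ is
the mean of a local function of the planes, so $\rho_{k,n}$ is computable,
uniformly in $k$ and $n$. Let $\rho_k$ be the function $\rho$ of the $k$th
system. By Theorems~\ref{coex} (iii) and~\ref{test} (i),
\begin{equation}\label{below}
  \rho_{k,n}\le\rho_k\quad\text{and}\quad\rho_{k,n}\to\rho_k\ \text{uniformly},
  \qquad\text{on the set where }\Delta(y,\lambda)=0 .
\end{equation}

For admissible $k$, consider the triples
$(y,a,\lambda)\in\cY\times\{0,1\}^\Z\times[0,2^{-k}]$ such that
$\Delta(y,\lambda)=0$ and, if $\lambda>0$,
\begin{equation}\label{budget}
  \sum_{i\in I}a_i\,\rho_{k,n}(y^{(i)},\lambda)\le f(T)\abs{I}+M_0
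  \quad\text{for all $n$ and all finite intervals $I$.}
\end{equation}
Since $f$ is upper-computable, the failure of \eqref{budget} is an effectively
open condition. So these triples form an effectively closed set. Let $Y_k$ be
its projection to the pairs $(y,a)$. For inadmissible $k$, let $Y_k$ be the set
of all pairs of binary sequences. The sets $Y_k$ are shift-invariant and
uniformly effectively closed. Hence so is
\[
  Y=\{(\zeta,y,a)\mid
  \text{for every $k$, if $10^{k-1}1$ occurs in $\zeta$ then }(y,a)\in Y_k\}.
\]
Theorem~\ref{simulation} provides a tile set for $Y$. It equals $R_k$ for
infinitely many $k$, and it contains a tile with $\zeta=0$. Since
$\abs{R_k'}\le k\abs{R_k}$, one of these $k$ is admissible. We fix this $k$.
The sequences of column labels $(y,a)$ of the tilings by $R_k'$ are then
exactly the elements of $Y_k$. We show that the $k$th system has $m=f$.

If $T\ge N_0$, then $\theta_0(T)=0$, and $m(T)=0=f(T)$ by Lemma~\ref{formula}.
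So let $T<N_0$. Then Lemma~\ref{evaluate} applies.

First we show that $m(T)\le f(T)$. Let $\nu$ be translation-invariant. By
Theorem~\ref{coex} (iv), only the valid fields with $\Delta(y,\lambda)=0$
contribute to the integral in Lemma~\ref{evaluate}. For such a field,
Theorem~\ref{coex} (ii) shows that the parameter witnessing $(y,a)\in Y_k$ is
the actual parameter $\lambda$. So \eqref{budget} holds at the actual
temperature, and by \eqref{below} it holds with $\rho_k$ in place of
$\rho_{k,n}$. We integrate this inequality over the invariant set of these
fields, divide by $\abs{I}$, and let $\abs{I}\to\infty$. The integral in
Lemma~\ref{evaluate} is therefore at most $f(T)$.

Next we show that $m(T)\ge f(T)$. We may assume that $f(T)>0$, so that
$T<N_0/2$ and $\theta_0(T)\ge1/2$. By Theorem~\ref{coex} (i), there is $y$ with
$\Delta(y,\lambda)=0$. Put $r_i=\rho_k(y^{(i)},\lambda)$. Each of the five
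factors of $\rho_k/M_0$ lies in $[1/2,1]$, so $f(T)\le r_i\le M_0$ by
\eqref{constants}.

We choose $a_i$ from left to right, starting at $i=-n$ with an empty account.
At step $i$ we add $f(T)$ to the account. If it now holds at least $r_i$, we
put $a_i=1$ and withdraw $r_i$. Otherwise we put $a_i=0$. After each step the
account lies in $[0,M_0]$. Taking a limit point as $n\to\infty$, we obtain
$a\in\{0,1\}^\Z$ with
\begin{equation}\label{greedy}
  \Bigl|\sum_{i\in I}a_ir_i-f(T)\abs{I}\Bigr|\le M_0
  \quad\text{for all finite intervals }I .
\end{equation}
By \eqref{below}, $(y,a)\in Y_k$. Hence some valid $\xi$ has these column
labels. Let $\nu$ be a limit point of the averages of the translates of $\xi$
over large cubes. On the orbit closure of $\xi$ we have $\Delta=0$, so
$a_0\rho_k$ is continuous there by \eqref{below}. Now \eqref{greedy} gives
$\int a_0\rho_k\,d\nu=f(T)$, and the proof is complete.
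\end{proof}

\section{Temperature as the compression rate of a magnetization}
\label{rate}

We now return to the quantities of \cite{T08}. In this section $d\ge5$ is
fixed.

\begin{corollary}[realization of $F$ and $Z$]\label{realize}
There are two lattice systems in dimension $d$ whose spontaneous magnetizations
vanish for $T>1$ and are given, for $0<T\le1$, by
\[
  m_F(T)=F(T)\qquad\text{and}\qquad m_Z(T)=1-Z(T).
\]
They have the following properties.
\begin{enumerate}
\item If $T\in(0,1]$ is computable, then $m_F(T)$ and $m_Z(T)$ are weakly
  Chaitin $T$-random and $T$-compressible.
\item If $T\in(0,1)$ and $m_Z(T)$ is computable, then
  $\lim_{n\to\infty}H(T_n)/n=T$.
\item At $T=1$ the magnetizations jump to $0$ from the values $-\log_2\Omega$
  and $1-\Omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $p_1,p_2,\dots$ be a recursive enumeration of $\Dom U$ without repetitions,
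and put $Z_n(T)=\sum_{i\le n}2^{-\abs{p_i}/T}$. By Theorem~\ref{tadaki} (i),
the two required functions are
\[
  \inf_n\,(-T\log_2Z_n(T))_+\qquad\text{and}\qquad\inf_n\,(1-Z_n(T))_+
\]
on all of $(0,\infty)$. They are upper-computable, and bounded by $\abs{p_1}$
and $1$. So Theorem~\ref{main} applies. The properties follow from
Theorem~\ref{tadaki}. For (i), note that $Z(T)$ is irrational, so the binary
digits of $1-Z(T)$ are the complements of those of $Z(T)$.
\end{proof}

\begin{remark}
The more literal realizations are impossible, in every dimension and on every
subinterval of $(0,1)$. At a rational temperature, the free energy $-Tp(T,0)$
of a lattice system is computable and its magnetization is right-computable. By
Theorem~\ref{tadaki} (ii), $F(T)$ is not computable, and the left-computable
number $Z(T)$ is not right-computable. So $F$ is not a free energy, and $Z$
itself is not a magnetization.\qed
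\end{remark}

The \textit{Curie temperature} of a lattice system is
$T_c=\sup\{T\mid m(T)>0\}$.

\begin{corollary}[ordered temperatures and Curie temperatures]\label{curie}\hfill
\begin{enumerate}
\item A subset of $(0,\infty)$ has the form $\{T\mid m(T)>0\}$ for a lattice
  system in dimension $d$ if and only if it is bounded and is the union of a
  uniformly effectively closed sequence of subsets of $(0,\infty)$.
\item A positive real number is the Curie temperature of a lattice system in
  dimension $d$ if and only if it is left-computable relative to the halting
  problem. In particular, $\Omega$ and $1-\Omega$ are Curie temperatures.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The sets $A_n=\{T\mid m(T)\ge1/n\}$ are uniformly effectively closed, and
their union is $\{m>0\}$. Conversely, given such a sequence $A_1,A_2,\dots$
with bounded union, we apply Theorem~\ref{main} to
$f=\sum_n2^{-n}\mathbf 1_{A_n}$.

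(ii) A positive rational $q$ is less than $T_c$ if and only if
$A_n\cap[q+1/n,n]$ is nonempty for some $n$. By compactness, the emptiness of
this set is an r.e.\ condition. So the set of rationals below $T_c$ is
$\Sigma^0_2$, that is, r.e.\ relative to the halting problem.

Conversely, suppose that, for positive rationals $q$, we have $q<x$ if and only
if $P(q,n)$ holds for some $n$, where the negation of $P$ is r.e. Put
$A_{q,n}=(0,q]$ if $P(q,n)$ holds, and $A_{q,n}=\emptyset$ otherwise. These
sets are uniformly effectively closed and their union is $(0,x)$. Now apply
(i).
\end{proof}

\begin{corollary}[critical exponents]
For every left-computable $\beta>0$ there is a lattice system in dimension $d$
with $m(T)=(1-T)_+^{\beta}$ for all $T>0$.
\end{corollary}

\begin{proof}
This function is the infimum of the computable functions $(1-T)_+^{q}$ over the
r.e.\ set of rationals $q\in(0,\beta)$.
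\end{proof}

\section{Concluding remarks}

We have shown that, in five or more dimensions, the spontaneous magnetization
of a finite-range system is subject only to the four elementary restrictions of
Theorem~\ref{main} (ii). As a consequence, the role of temperature as a
compression rate, the fixed point theorem on compression rate, and the phase
transition at $T=1$ found in \cite{T08} all occur in equilibrium states of
lattice systems, in the usual rigorous sense. The free energy of our systems in
zero field is that of independent Ising planes plus an elementary function. The
uncomputability is carried by the order parameter.

The systems have very many spin values. They also have many coexisting phases,
including at temperatures where $m(T)=0$; the theorem concerns the order
parameter $M$, and not the uniqueness of the equilibrium state. The bound
$d\ge5$ comes from the thermometer. It needs two space directions and one time
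direction, and the Ising planes must be transversal to all three for its
readings to be independent. Our method does not decide whether
Theorem~\ref{main} holds in dimensions two, three, and four.

\end{document}
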